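\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\st}{{*}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We determine the local geometry of all compact seven dimensional quaternionic contact
manifolds with a closed fundamental 4-form. Besides the torsion-free structures there are
only three explicit families. We find such structures with non-zero torsion on infinitely
many Aloff--Wallach spaces, and a compact example with non-constant qc scalar curvature.
As a step in the classification we prove the Goldberg conjecture for self-dual
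four-manifolds.
\end{abstract}

\title[Compact qc manifolds with a closed fundamental 4-form]
{Compact quaternionic contact manifolds with a closed fundamental 4-form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Quaternionic contact (qc) structures were introduced by Biquard \cite{Biq} to describe the
boundary at infinity of quaternionic K\"ahler metrics. Such a structure on $M^{4n+3}$ is a
distribution $H$, locally the kernel of a triple of 1-forms $\eta=(\eta_1,\eta_2,\eta_3)$,
on which the forms $\omega_l=\frac12d\eta_l|_H$ define an $Sp(n)Sp(1)$ structure. The
metric on $H$ determines a vertical complement $V$ and the Biquard connection. For $n=1$
this requires an integrability condition of Duchemin \cite{D}, which we always assume. The
fundamental 4-form is $\Omega=\sum_l\omega_l\wedge\omega_l$.

Ivanov and Vassilev \cite{IV} proved that, for $n>1$, the form $\Omega$ is closed exactly
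when the torsion endomorphism of the Biquard connection vanishes, and that the qc scalar
curvature $Scal$ is then constant. They asked what happens for $n=1$. In this case
vanishing torsion still implies $d\Omega=0$ and $Scal=const$, by a theorem of Ivanov,
Minchev and Vassilev \cite{IMV2}. Conti, Fern\'andez and Santisteban \cite{CFS} showed that
the converse fails on two non-compact solvable Lie groups. We know of no earlier compact
counterexample and of no classification.

The aim of this paper is to classify the compact seven dimensional case up to local
equivalence. Three families of models, defined in Section~\ref{s:local}, enter the answer.
\begin{itemize}
\item The \emph{homogeneous models} $M_s$, $s\in\R$. They are locally $SU(3)/U(1)$ for
$s>1$ and $SU(2,1)/U(1)$ for $s<1$, $s\neq-1$.
\item The \emph{special K\"ahler models}. These fiber over a projective special K\"ahler
curve, and reduce to $M_{-1}$ when its cubic differential vanishes.
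\item The \emph{hyperbolic models}. These are determined by a positive solution of
$\Delta f=3f$ on a domain in hyperbolic 3-space, and have $Scal=-24/f$.
\end{itemize}

\begin{thrm}\label{main1}
Let $M$ be a compact connected qc manifold of dimension seven. Then $d\Omega=0$ if and
only if one of the following mutually exclusive conditions holds.
\begin{enumerate}[a)]
\item The torsion endomorphism vanishes.
\item $M$ is locally qc homothetic to $M_s$ for some $s\in\R$.
\item $M$ is locally qc homothetic to special K\"ahler models, and the cubic differential
is not identically zero.
\item $Scal$ is non-constant with maximum $0$, the torsion endomorphism vanishes exactly
where $Scal=0$, and the set $\{Scal<0\}$ is locally equivalent to hyperbolic models.
\end{enumerate}
In the cases a), b) and c) the qc scalar curvature is constant.
\end{thrm}

Together with \cite{IV} this covers compact qc manifolds of all dimensions. The next result
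shows that both conclusions of \cite{IV} fail on compact 7-manifolds.

\begin{thrm}\label{main2}
\begin{enumerate}[i)]
\item Case b) occurs for every rational $s\ne\pm1$. In particular, for coprime $k>l>0$ the
simply connected Aloff--Wallach space $SU(3)/U(1)_{k,l}$ carries an invariant qc structure
with $d\Omega=0$, $Scal>0$ and nowhere vanishing torsion endomorphism. These spaces
represent infinitely many homotopy types.
\item Case d) occurs: there is a compact qc 7-manifold with $d\Omega=0$ and non-constant qc
scalar curvature.
\end{enumerate}
\end{thrm}

One case of Theorem~\ref{main1} leads to Goldberg's conjecture \cite{Gol} that a compact
almost K\"ahler Einstein manifold is K\"ahler. Sekigawa \cite{Sek} proved it for
non-negative scalar curvature. For self-dual four-manifolds, negative Einstein metrics are
the case left undecided in Kim's classification \cite[Theorem~10]{Kim}. We settle this
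case, in the foliated form that we need.

\begin{thrm}\label{main3}
A compact almost K\"ahler Einstein four-manifold with $W^-=0$ is K\"ahler.
\end{thrm}

\begin{rmrk}
We do not know whether case c) actually occurs on a compact manifold. On non-compact
manifolds we obtain only the structure equations of Section~\ref{s:local}.
\end{rmrk}

\textbf{Organization of the paper.} Section~\ref{s:review} collects the facts about the
Biquard connection that are used. In Section~\ref{s:local} we show that a closed
fundamental form allows only two algebraic types of non-zero torsion, and we define the
models. Theorems~\ref{main3}, \ref{main1} and \ref{main2} are proved, in this order, in the
last three sections.

\begin{conv}
\begin{enumerate}[a)]
\item A qc structure includes its horizontal metric. Rotating $\eta$ by an $SO(3)$-valued
function gives an equivalent structure. Multiplying also by a positive constant gives a qc
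homothetic one.
\item The sign $\wedge$ is usually omitted, and $(i,j,k)$ is a cyclic permutation of
$(1,2,3)$.
\item Triples of forms are columns, with $a\cdot b=\sum a_lb_l$ and
$(a\times b)_i=a_jb_k-a_kb_j$. For a triple $a$ of 1-forms, $\st a=\frac12a\times a$. For
$v\in\R^3$, $\hat v$ is the matrix of $v\times{}$.
\end{enumerate}
\end{conv}

\section{Quaternionic contact manifolds}\label{s:review}

Let $M$ be a qc manifold of dimension seven. The space $V$ is spanned by the Reeb fields
$\xi_l$, characterized by
\[
\eta_l(\xi_m)=\delta_{lm},\qquad (\xi_l\lrcorner d\eta_m+\xi_m\lrcorner d\eta_l)|_H=0 .
\]
The forms $\omega_l=g(I_l\cdot,\cdot)$ are extended by $V\lrcorner\omega_l=0$. Locally
$\omega=e^0e+\st e$, where $e^0$ and $e=(e^1,e^2,e^3)$ form an orthonormal coframe of $H$
annihilating $V$.

Let $\alpha$ be the triple of $sp(1)$-connection forms of the Biquard connection, and set
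$s=Scal/24$ and $\beta=\alpha+\frac s2\eta$. We write $D=d+\beta\times{}$ on triples and
$DK=dK+[\hat\beta,K]$ on matrices. The first structure equation of
\cite[Proposition~3.1]{IV} reads
\begin{equation}\label{str}
D\eta=2\omega .
\end{equation}
It determines $\beta$, since $\beta\times\eta=0$ forces $\beta=0$. Conversely, if a coframe
$(e^0,e,\eta)$ satisfies \eqref{str} with $\omega=e^0e+\st e$ and some $\beta$, then $\eta$
is a qc structure with $V=\{e^0=e=0\}$.

The Ricci 2-forms are $\rho=\frac12(d\alpha+\st\alpha)$. By \cite[Theorem~3.12]{IMV1}, see
also \cite[Section~2]{IMV2}, for horizontal $Y,Z$ we have
\[
\rho_l(Y,I_lZ)=-\tfrac12\bigl[T^0(Y,Z)+T^0(I_lY,I_lZ)\bigr]-s\,g(Y,Z).
\]
Here $T^0$ is a trace-free symmetric tensor which, in dimension seven, is equivalent to
the torsion endomorphism. Hence the horizontal part $\phi$ of the curvature
$\Phi=d\beta+\st\beta$ is
\begin{equation}\label{phi}
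\phi=\tau-s\omega ,
\end{equation}
where $\tau$ is a triple of anti-self-dual forms on $H$ that vanishes exactly where the
torsion endomorphism does. With $\mu=\Omega/3$ we have
\begin{equation}\label{gram}
\omega\omega^T=I\mu,\qquad \omega\tau^T=0,\qquad \tau\tau^T=-G\mu ,
\end{equation}
where $G\ge0$ is the Gram matrix of $\tau$. We shall also use that $\tau\equiv0$ implies
$s=const$ and $d\Omega=0$ \cite[Section~3]{IMV2}.

\section{Local structure equations}\label{s:local}

Throughout this section $M$ is connected and $d\Omega=0$. The connection
$\tilde\beta=\beta+\frac s2\eta$ on $V$ is the one introduced in \cite{IMV2}, where it is
shown to be flat exactly when the torsion endomorphism vanishes.

\begin{prop}\label{types}
The distribution $V$ is integrable, $ds|_V=0$, and $K=\frac14(s^2I-G)$ is parallel for
$\tilde\beta$. Moreover
\begin{equation}\label{bianchi}
\Phi=\phi-K\st\eta,\qquad 2D\omega=\phi\times\eta,\qquad D\phi=2K(\omega\times\eta).
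\end{equation}
One of the following holds.
\begin{enumerate}
\item[A)] $s$ is constant, $G$ has rank one and constant eigenvalues, and $\tau$ takes
values in a $\tilde\beta$-parallel line.
\item[B)] $K=cI$ for a constant $c$, so that $G=(s^2-4c)I$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $V$ is the kernel of the closed form $\Omega$, it is integrable. So the differential
of a horizontal form has vertical degree at most one. Differentiating \eqref{str} gives
$2D\omega=\Phi\times\eta$. The components of vertical degree two and three show that
$\Phi=\phi-K\st\eta$ for some symmetric matrix $K$, and then $2D\omega=\phi\times\eta$. The
identity $D\Phi=0$ reads $D\phi=DK\,\st\eta+2K(\omega\times\eta)$. This gives $DK|_H=0$ and
the last formula in \eqref{bianchi}.

For $v\in\R^3$ let $\nabla_v=(\sum v_l\xi_l)\lrcorner D$. Then
\[
\nabla_v\mu=0,\qquad \nabla_v\omega=-\tfrac12\hat v\phi,\qquad \nabla_v\phi=-2K\hat v\omega .
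\]
By \eqref{phi} and \eqref{gram}, $\omega\phi^T=-sI\mu$ and $\phi\phi^T=(s^2I-G)\mu$.
Applying $\nabla_v$ to the first identity yields
\[
\hat v\,(4K-s^2I+G)=-2(\nabla_vs)I .
\]
The left side is singular, so $\nabla_vs=0$. As $v$ is arbitrary, $4K=s^2I-G$. Applying
$\nabla_v$ to the second identity now gives $\nabla_vK=\frac s2[K,\hat v]$. Together with
$DK|_H=0$, this says that $K$ is $\tilde\beta$-parallel.

Thus the eigenvalues of $K$ are constant, and $K$ commutes with the curvature of
$\tilde\beta$, which is
\begin{equation}\label{tcurv}
d\tilde\beta+\st\tilde\beta=\tau+\tfrac12ds\,\eta+\tfrac14G\st\eta .
\end{equation}
If $K$ is scalar we are in case B). Otherwise $G$ is not scalar, so $\tau\neq0$, and the
centralizer of $K$ in $so(3)=\R^3$ is a parallel line containing the values of
\eqref{tcurv}. It follows that $ds=0$ and that A) holds.
\end{proof}

\subsection{Type A}
Rescale $\eta$ so that the non-zero eigenvalue of $G$ is $4$. After passing to a double
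cover, we may take $\xi_1$ to be a global section of the parallel line. Put
\[
p=\tfrac12(s+1),\qquad q=\tfrac12(s-1),\qquad \zeta=\eta_2+i\eta_3 .
\]
Choose a complex coframe $\theta^1,\theta^2$ of $H$ such that, with
$\sigma_a=\frac i2\theta^a\bar\theta^a$ and $\sigma_0=\frac i2\zeta\bar\zeta$,
\[
\omega_1=\sigma_1+\sigma_2,\qquad \omega_2+i\omega_3=\theta^1\theta^2,\qquad
\tau_1=2\sigma_1-2\sigma_2 .
\]
These coframes form a principal $T^2$-bundle $\mathcal P$.

\begin{prop}\label{typeA}
On $\mathcal P$ there are real connection forms $\gamma_1,\gamma_2$ and complex functions
$x,y$ such that, with $\lambda=\gamma_1+\gamma_2$,
\begin{equation}\label{A}
\begin{aligned}
d\eta_1&=2\sigma_1+2\sigma_2+s\sigma_0, &
d\theta^1&=-i\gamma_1\theta^1-p\zeta\bar\theta^2+x\bar\theta^1\theta^2,\\
d\zeta&=-i\lambda\zeta+2\theta^1\theta^2, &
d\theta^2&=-i\gamma_2\theta^2+q\zeta\bar\theta^1+y\bar\theta^2\theta^1,\\
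i\,d\lambda&=2q\theta^1\bar\theta^1+2p\theta^2\bar\theta^2+2pq\zeta\bar\zeta .
\end{aligned}
\end{equation}
The forms $Dx=dx+i(2\gamma_1-\gamma_2)x$ and $Dy=dy+i(2\gamma_2-\gamma_1)y$ satisfy
\begin{equation}\label{Dxy}
Dx=p\bar y\zeta+x_1\theta^1+x_{\bar1}\bar\theta^1+x_2\theta^2,\qquad
Dy=-q\bar x\zeta+y_2\theta^2+y_{\bar2}\bar\theta^2+y_1\theta^1 .
\end{equation}
If $x\equiv0$ or $y\equiv0$, then $x_1=y_2=0$ and
\begin{equation}\label{dgamma}
\begin{aligned}
i\,d\gamma_1&=(4q+|y|^2)\theta^1\bar\theta^1-(2p+|x|^2)\theta^2\bar\theta^2+pq\zeta\bar\zeta,\\
i\,d\gamma_2&=-(2q+|y|^2)\theta^1\bar\theta^1+(4p+|x|^2)\theta^2\bar\theta^2+pq\zeta\bar\zeta .
\end{aligned}
\end{equation}
Conversely, a coframe satisfying \eqref{A} defines a qc structure of type A with
$d\Omega=0$ and $Scal=24s$.
\end{prop}

\begin{proof}
We have $\tilde\beta=(\tilde\beta_1,0,0)$, and
$d\tilde\beta_1=2\sigma_1-2\sigma_2+\sigma_0$ by \eqref{tcurv}. With
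$\lambda=\tilde\beta_1-s\eta_1$, this and \eqref{str} are the three equations in the left
column of \eqref{A}. Differentiating them gives
\[
d\sigma_1=-\tfrac p2d\sigma_0,\qquad d\sigma_2=-\tfrac q2d\sigma_0,\qquad
d(\theta^1\theta^2)=-i\lambda\theta^1\theta^2+\tfrac i2d\lambda\,\zeta ,
\]
where $d\sigma_0=i(\theta^1\theta^2\bar\zeta-\zeta\bar\theta^1\bar\theta^2)$. In terms of
$R^1=d\theta^1+p\zeta\bar\theta^2$ and $R^2=d\theta^2-q\zeta\bar\theta^1$, these identities
are
\[
R^a\bar\theta^a=\bar R^a\theta^a\quad(a=1,2),\qquad
R^1\theta^2-R^2\theta^1=-i\lambda\theta^1\theta^2 .
\]
The first two give $R^a=-i\gamma_a\theta^a+r_a\bar\theta^a$, with $\gamma_a$ real and $r_a$
free of $\theta^a,\bar\theta^a$. The third becomes
\[
r_1\bar\theta^1\theta^2-r_2\bar\theta^2\theta^1=i(\gamma_1+\gamma_2-\lambda)\theta^1\theta^2 .
\]
No two of these three terms share a monomial, so each vanishes. This proves \eqref{A}.

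Next, $d^2\theta^a=0$ gives
\begin{align*}
i\,d\gamma_1\,\theta^1&=\bigl[pq\zeta\bar\zeta-(2p+|x|^2)\theta^2\bar\theta^2
-xy\bar\theta^1\bar\theta^2\bigr]\theta^1+(Dx-p\bar y\zeta)\bar\theta^1\theta^2,\\
i\,d\gamma_2\,\theta^2&=\bigl[pq\zeta\bar\zeta-(2q+|y|^2)\theta^1\bar\theta^1
+xy\bar\theta^1\bar\theta^2\bigr]\theta^2+(Dy+q\bar x\zeta)\bar\theta^2\theta^1 .
\end{align*}
Multiplying by $\theta^1$ and $\theta^2$, respectively, we obtain \eqref{Dxy}. Since
$\gamma_a$ is real, these identities also determine $d\gamma_a$ modulo $\sigma_a$.
Comparing their sum with $d\lambda$ gives $x_1=-\bar y_2$ and, when $x\equiv0$ or
$y\equiv0$, the formulas \eqref{dgamma}.

For the converse, \eqref{str} holds with $\beta=(\lambda+s\eta_1,0,0)-\frac s2\eta$. Then
$\phi=(2\sigma_1-2\sigma_2,0,0)-s\omega$. The form $\Omega=6\sigma_1\sigma_2$ is closed
because $\sigma_a\,d\sigma_0=0$.
\end{proof}

\subsection{The homogeneous models}\label{ss:hom}
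Let $x=y=0$. If $pq\neq0$, consider the matrix
\[
\mathcal A=\begin{pmatrix}
\frac i3(2\gamma_1+\gamma_2)&\theta^1&-\frac12\zeta\\
-2q\bar\theta^1&\frac i3(\gamma_2-\gamma_1)&\theta^2\\
2pq\bar\zeta&-2p\bar\theta^2&-\frac i3(\gamma_1+2\gamma_2)
\end{pmatrix}.
\]
It takes values in the Lie algebra of the special unitary group $G_s$ of the Hermitian form
$\mathrm{diag}(4pq,2p,1)$. The equation $d\mathcal A+\mathcal A\mathcal A=0$ is equivalent
to \eqref{dgamma} and the equations for $d\theta^a$, $d\zeta$ in \eqref{A}. The equation
for $d\eta_1$ is solved by
\begin{equation}\label{eta1}
\eta_1=-\frac{(2p+q)\gamma_1+(p+2q)\gamma_2}{6pq}.
\end{equation}
So the constant coefficient system \eqref{A}, \eqref{dgamma} satisfies $d^2=0$ for
$pq\ne0$, and by continuity for all $s$. It defines a nine dimensional Lie algebra. We let
$M_s$ be the local quotient of the corresponding group by the subgroup
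$\{\theta^a=\zeta=\eta_1=0\}$. Every structure of type A with $x=y=0$ is locally equivalent
to $M_s$, since coframes with the same constant structure functions are locally
equivalent.

\subsection{The special K\"ahler models}\label{ss:sk}
On a Riemann surface $\Sigma$ take a $(1,0)$-form $\theta^1\neq0$, real 1-forms
$\gamma_1,\gamma_2$ and a function $y$ such that, with $\lambda=\gamma_1+\gamma_2$,
\begin{equation}\label{sk}
d\theta^1=-i\gamma_1\theta^1,\quad i\,d\gamma_1=(|y|^2-4)\theta^1\bar\theta^1,\quad
i\,d\lambda=-2\theta^1\bar\theta^1,\quad Dy\,\theta^1=0 .
\end{equation}
These are the equations of projective special K\"ahler geometry \cite{Str,Fr} in complex
dimension one, and $y(\theta^1)^3$ is the cubic differential. They imply that the real
linear connection
\[
\nabla(w_1,w_2)=\bigl(dw_1+i\gamma_2w_1-w_2\bar\theta^1+y\bar w_1\theta^1,\
dw_2+i\lambda w_2-2w_1\theta^1\bigr)
\]
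on $\Sigma\times\mathbb C^2$ is flat. On $\Sigma\times\mathbb C^2\times\R$, with
coordinates $w_1,w_2,w_0$ on the last two factors, put
$(\theta^2,\zeta)=\nabla(w_1,w_2)$. Let $\eta_1-dw_0$ be a primitive on
$\Sigma\times\mathbb C^2$ of the closed form $2\sigma_1+2\sigma_2-\sigma_0$. Then \eqref{A}
holds with $s=-1$ and $x=0$. This is a \emph{special K\"ahler model}.

Conversely, suppose that a structure of type A has $s=-1$, $x=0$ and $Dy\,\theta^1=0$. Then
\eqref{sk} holds by \eqref{A} and \eqref{dgamma}. For a suitable local section of
$\mathcal P$, the data in \eqref{sk} therefore descend to the leaf space of $\theta^1=0$.
The equations \eqref{A} say that $(\theta^2,\zeta)$ is $\nabla$-closed, so the Poincar\'e
lemma identifies the structure locally with a special K\"ahler model.

\subsection{Type B}
On the open set $U=\{\tau\neq0\}$ there is a coframe, unique up to sign, with
\[
\omega=e^0e+\st e,\qquad \tau=t(e^0e-\st e),\qquad t^2=s^2-4c .
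\]
The sign of $t$ records the orientation of the triple $\tau$. Put $a=s-t$ and $b=s+t$, so
that $ab=4c$ and $\phi=-a\,e^0e-b\,\st e$. The form
\[
\chi=\frac{ds}{2t^2}=\chi_0e^0+\m\cdot e
\]
is closed, and $dt=2st\chi$, $da=a(a-b)\chi$, $db=b(b-a)\chi$. A subscript $H$ will denote
the horizontal part of a form.

\begin{prop}\label{typeB}
On $U$ we have
\begin{equation}\label{B}
\begin{aligned}
de^0&=(\tfrac b2-a)\chi e^0+b\,\m\cdot\st e-\tfrac b2\,\eta\cdot e,\\
De&=-\tfrac b2\chi e-b\chi_0\st e+a\,e^0(\m\times e)+\tfrac a2\,\eta\,e^0 .
\end{aligned}
\end{equation}
Define 1-forms $\Xi_0,\Xi$, a vector $\Xi'$ and a matrix $A$ by
\[
\Xi_0=(d\chi_0)_H+(\tfrac b2-a)\chi_0\chi,\qquad
\Xi=(D\m)_H-\tfrac b2\chi\m=\Xi'e^0+Ae .
\]
Then $\tr A=3$ if $b\neq0$, and $\tr A=\frac92$ if $b=0$. If $c\neq0$, then $\Xi=e$ and
$\Xi_0=\frac abe^0$.
\end{prop}

\begin{proof}
Solving the last two equations of \eqref{bianchi} for $D(e^0e)$ and $D\st e$, we find
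\begin{align*}
D(e^0e)&=\chi(b\,\st e-a\,e^0e)-\tfrac b2\,\st e\times\eta,\\
D\st e&=-\chi(b\,\st e-a\,e^0e)-\tfrac a2\,(e^0e)\times\eta .
\end{align*}
The right sides of \eqref{B} reproduce these formulas. To check this, use
$D\st e=De\times e$ and
\[
\st e\times e=0,\qquad (\m\times e)\times e=\m\times\st e=-(\m\cdot e)e,\qquad
\st e\times\eta=(\eta\cdot e)e .
\]
The differences $R^0,\dots,R^3$ between the two sides of \eqref{B} therefore satisfy
$R^le^m=e^lR^m$ for $0\le l,m\le3$. Hence $R^le^le^m=0$ for all $m$, so $R^l=r_le^l$. It
follows that $(r_l+r_m)e^le^m=0$ for $l\neq m$, and this forces $R^l=0$.

Differentiate \eqref{B}, using $D\eta=2\omega$ and
$(D^2e)_H=\phi\times e=-2a\,e^0\st e$. The horizontal parts of the resulting identities are
\[
b\,(\Xi\cdot\st e-3e^1e^2e^3)=0,\qquad
b\,\Xi_0\,\st e+a\,e^0(\Xi\times e)=3a\,e^0\st e .
\]
Note that $(Ae)\times e=((\tr A)I-A^T)\st e$. If $b=0$, then $a\ne0$ and the second
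identity gives $\tr A=\frac92$. If $b\neq0$, the first gives $\Xi'=0$ and $\tr A=3$. The
second then gives $\Xi_0=\frac abe^0$ and $aA=aI$.
\end{proof}

\subsection{The hyperbolic models}\label{ss:hyp}
The following is an analogue of the Gibbons--Hawking ansatz \cite{GH}; compare also its
hyperbolic version in \cite{LeB}. Let $\W=\R^{3,1}$ and let $X:H^3\to\W$ be the
hyperboloid, so that $\Delta X=3X$ with $\Delta=\mathrm{div\,grad}$. If $f>0$ solves
$\Delta f=3f$ on a domain in $H^3$, the $\W$-valued 2-form
\begin{equation}\label{F}
\mathcal F=f\,\st dX-X\,\st df
\end{equation}
is closed. Here $\st$ is the Hodge star of $H^3$. Let $\Theta$ be a connection form with
$d\Theta=\mathcal F$ on a principal $\W$-bundle over the domain.

Take an oriented orthonormal frame $E_l$ of $H^3$, with coframe $\hat e$ and Levi-Civita
connection $\beta$. Thus $D\hat e=0$ and $\Phi=\st\hat e$. Writing
$\Theta=\vartheta X+\sum\eta_lE_l$, the equation $d\Theta=\mathcal F$ becomes
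\begin{equation}\label{GH}
D\eta=\vartheta\hat e+f\st\hat e,\qquad d\vartheta=\eta\cdot\hat e-\st df .
\end{equation}
So $\eta$ is a qc structure with $e^0=\vartheta/\sqrt{2f}$ and $e=\sqrt{f/2}\,\hat e$. The
form $\Omega$ is a constant multiple of $f\vartheta\hat e^1\hat e^2\hat e^3$, which is
closed by \eqref{GH}. From $\phi=\st\hat e$ we read off $s=t=-1/f$. This is a
\emph{hyperbolic model}.

\section{Proof of Theorem~\ref{main3}}

Theorem~\ref{main3} is the case of a foliation by points in the next proposition.

\begin{prop}\label{gold}
Let $M$ be a compact connected manifold with a transversely almost K\"ahler foliation of
codimension four, whose transverse metric is Einstein with $W^-=0$. Suppose that there is a
form $\varsigma$, restricting to a volume form on the leaves, such that
$\Upsilon\,d\varsigma=0$ for every basic 3-form $\Upsilon$. Then the transverse structure
is K\"ahler.
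\end{prop}

\begin{proof}
\emph{Step 1: local identities.} We work on a local leaf space and sum over repeated
indices. Let $\varphi^1,\varphi^2$ be a unitary coframe, and put $\Psi=\varphi^1\varphi^2$
and $\varpi=\varphi^a\bar\varphi^a$. The almost K\"ahler condition says that the canonical
Hermitian connection has torsion of type $(0,2)$:
\begin{equation}\label{ak1}
D\varphi^a:=d\varphi^a+\gamma\varphi^a+\pi^a_b\varphi^b=-\bar\nu_a\bar\Psi .
\end{equation}
Here $\gamma$ is imaginary, $\pi$ is $su(2)$-valued, and $\nu$ is the Nijenhuis tensor. The
form $\pi$ is the Levi-Civita connection of $\Lambda^-$. So the metric is Einstein with
$W^-=0$ exactly when
\begin{equation}\label{ak2}
\Pi^a_b:=d\pi^a_b+\pi^a_c\pi^c_b=\Lambda(2\varphi^a\bar\varphi^b-\delta_{ab}\varpi)
\end{equation}
for a constant $\Lambda$, which has the sign of the scalar curvature. Put
$\nu=\nu_a\varphi^a$ and $u=\nu_a\bar\nu_a$. We must show that $u=0$.

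From \eqref{ak1} we get $D\Psi=\bar\nu\varpi$. Differentiating \eqref{ak1} then gives
\[
(d\gamma-3\Lambda\varpi)\varphi^a=-D\bar\nu_a\bar\Psi+\bar\nu_a\nu\varpi,\qquad
D\nu_a=d\nu_a-3\gamma\nu_a-\pi^b_a\nu_b .
\]
Separating types, we find functions $\psi$ and $\nu_{ab}$ with
\[
D\nu_a=\nu_{ab}\varphi^b+\psi\bar\varphi^a,\qquad
d\gamma=\psi\Psi-\bar\psi\bar\Psi+(3\Lambda+u)\varpi-\nu\bar\nu .
\]
Further subscripts $b$ and $\bar b$ denote the coefficients of $\varphi^b$ and
$\bar\varphi^b$ in covariant derivatives. The $(1,1)$ and $(0,2)$ parts of
$D^2\nu_a=-3\nu_a\,d\gamma-\nu_b\Pi^b_a$ are
\begin{gather}
\nu_{ab\bar c}=(\psi_b+2\Lambda\nu_b)\delta_{ac}+(8\Lambda+3u)\nu_a\delta_{bc}
-3\nu_a\nu_b\bar\nu_c,\label{ak3}\\
\psi_{\bar b}\,\bar\varphi^b\bar\varphi^a=(\nu_{ab}\bar\nu_b+3\bar\psi\nu_a)\bar\Psi .\label{ak4}
\end{gather}

Consider the globally defined $(1,0)$-forms with components
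\[
Z^1_b=\bar\nu_a\nu_{ab},\qquad Z^2_b=\bar\nu_a\nu_{ba},\qquad Z^3_b=\bar\psi\nu_b,\qquad
Z^4_b=u^{-1}\nu_b\bar\nu_a\bar\nu_c\nu_{ac},
\]
the last one only where $u>0$. For a $(1,0)$-form $Z$ put
\[
\delta Z=\re Z_{b\bar b},\qquad \langle Z\rangle=u^{-1}\re(Z_bu_{\bar b}),
\]
so that $\re d(Z\varpi)=-\delta Z\,\varphi^1\bar\varphi^1\varphi^2\bar\varphi^2$. By
\eqref{ak4},
\[
d(\psi\Psi)=(-Z^2-3Z^3+\bar Z^3)\varpi .
\]
The left side is closed. Taking real parts, we obtain the conservation law
\begin{equation}\label{cons}
\delta(Z^2+4Z^3)=0 .
\end{equation}
For related pointwise identities on almost K\"ahler manifolds see \cite{ADM,Arm}. The point
of what follows is to use \eqref{cons} with a singular weight.

At a point where $u>0$ choose the coframe so that $(\nu_1,\nu_2)=(\sqrt u,0)$. Then
$u_1=\sqrt u\,(\nu_{11}+\bar\psi)$ and $u_2=\sqrt u\,\nu_{12}$. Put
\begin{gather*}
W=|\nu_{11}+\bar\psi|^2,\quad P=|\psi|^2,\quad R=\re\psi(\nu_{11}+\bar\psi),\quad
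Y=\re\bar\nu_b\psi_b,\\
B=|\nu_{12}|^2,\quad C=|\nu_{21}|^2,\quad T=\re\nu_{12}\bar\nu_{21},\quad E=|\nu_{22}|^2 .
\end{gather*}
Thus $R^2\le WP$, $T^2\le BC$ and $|\nu_{11}|^2=W-2R+P$. The function
$\mathcal N=W+P+B+C+E$ is bounded. From \eqref{ak3} we compute
\begin{align*}
\delta Z^1&=|\nu_{11}|^2+B+C+E+Y+18\Lambda u+3u^2, & \langle Z^1\rangle&=W-R+B,\\
\delta Z^2&=|\nu_{11}|^2+E+2T+2Y+12\Lambda u, & \langle Z^2\rangle&=W-R+T,\\
\delta Z^3&=Y+2P, & \langle Z^3\rangle&=R,\\
\delta Z^4&=|\nu_{11}|^2+C+T+R-P+Y+10\Lambda u, & \langle Z^4\rangle&=W-R .
\end{align*}
So \eqref{cons} reads $6Y=-|\nu_{11}|^2-E-2T-8P-12\Lambda u$. Eliminating $Y$, we find for
$Z'=Z^1+2Z^3$ and $Z''=Z^1-Z^4+6Z^3$ that
\begin{equation}\label{ZZ}
\begin{aligned}
\delta Z'&=\tfrac12(W+P+E)-R+B+C-T+12\Lambda u+3u^2, & \langle Z'\rangle&=W+R+B,\\
\delta Z''&=B-W+R+4P-3T-4\Lambda u+3u^2, & \langle Z''\rangle&=B+6R .
\end{aligned}
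\end{equation}

\emph{Step 2: integration.} All integrals are over $\{u>0\}\subset M$, with respect to the
product of $\varsigma$ and the transverse volume form. Stokes' theorem for
$F(u)Z\varpi\varsigma$ gives
\begin{equation}\label{stokes}
\int\bigl(F(u)\,\delta Z+uF'(u)\langle Z\rangle\bigr)=0 .
\end{equation}
This holds for any smooth $F$ when $Z$ is a combination of $Z^1,Z^2,Z^3$. Indeed, such a
$Z$ is smooth and vanishes on $\{u=0\}$, so $\delta Z=0$ almost everywhere on that set. It
holds for $Z^4$ if $F$ vanishes near $0$.

Apply \eqref{stokes} to $Z^2+4Z^3$ and use \eqref{cons}. We obtain
\begin{equation}\label{level}
\int F(u)(W+3R+T)=0
\end{equation}
for all smooth $F$ with compact support in $(0,\infty)$. By dominated convergence,
\eqref{level} holds for every smooth $F$ on $(0,\infty)$ such that $F(u)\mathcal N$ is
integrable.

\emph{Step 3: an a priori estimate.} Let $F=(u+\varepsilon)^{-5/6}$, so that
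$k=uF'/F\in[-\frac56,0]$. Add \eqref{stokes} for $Z'$ to $\frac23$ times \eqref{level}.
This gives $\int F\,(\mathcal Q_k+12\Lambda u+3u^2)=0$, where
\[
\mathcal Q_k=(\tfrac76+k)W+(1+k)R+\tfrac12P+(1+k)B-\tfrac13T+C+\tfrac12E .
\]
The quadratic form $\mathcal Q_k$ is affine in $k$, and is positive definite for $k=0$ and
for $k=-\frac56$. So $\mathcal Q_k\ge c_0\mathcal N$ on the whole interval, for some
$c_0>0$. If $\Lambda\ge0$ we conclude that $u=0$, which recovers Sekigawa's result in this
setting. If $\Lambda<0$, letting $\varepsilon\to0$ gives
\begin{equation}\label{apriori}
\int u^{-5/6}\mathcal N<\infty .
\end{equation}

\emph{Step 4: the negative case.} Apply \eqref{stokes} to $Z''$ with
$F=h(u/\varepsilon)u^{-5/6}$, where $h=0$ on $[0,1]$ and $h=1$ on $[2,\infty)$. By
\eqref{apriori} and dominated convergence, the term containing $h'$ tends to zero with
$\varepsilon$, and \eqref{stokes} holds for $F=u^{-5/6}$. Adding three times \eqref{level}
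cancels $T$ and leaves
\[
\int u^{-5/6}\bigl(\tfrac16B+2W+5R+4P-4\Lambda u+3u^2\bigr)=0 .
\]
Since $5^2<4\cdot2\cdot4$, we have $2W+5R+4P\ge0$. As $\Lambda<0$, the integrand is
positive. Hence the set $\{u>0\}$ is empty.
\end{proof}

\section{Proof of Theorem~\ref{main1}}

Each of a)--d) implies $d\Omega=0$, by the last statement of Section~\ref{s:review} and by
Section~\ref{s:local}. In case d) we apply these facts to $\{Scal<0\}$ and to the interior
of $\{Scal=0\}$, whose union is dense. The four cases exclude each other, because the type
of the torsion and the function $|y|$ are invariants.

Now let $d\Omega=0$ and $\tau\not\equiv0$. We treat the two types of
Proposition~\ref{types} in turn.

\subsection{Type A leads to b) or c)}
By Sections~\ref{ss:hom} and~\ref{ss:sk}, it suffices to prove that either $x=y=0$, or
$s=-1$, $x=0$ and $Dy\,\theta^1=0$.

\emph{The case $|s|>1$.} Here $p$ and $q$ have the same sign $\epsilon$. Put
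$\varphi^1=\sqrt{|q|}\,\theta^1$, $\varphi^2=\sqrt{|p|}\,\bar\theta^2$ and
\[
\gamma=\tfrac i2(\gamma_1-\gamma_2),\qquad
\pi=\begin{pmatrix}\frac i2\lambda&\epsilon\sqrt{pq}\,\zeta\\
-\epsilon\sqrt{pq}\,\bar\zeta&-\frac i2\lambda\end{pmatrix}.
\]
Then \eqref{A} gives \eqref{ak1} and \eqref{ak2}, with $\Lambda=\epsilon$,
$\nu_1=-\bar x/\sqrt{|p|}$ and $\nu_2=y/\sqrt{|q|}$. By \eqref{ak1}, the Lie derivative of
$\varphi$ along $V$ is a skew-Hermitian matrix times $\varphi$. So the almost Hermitian
structure defined by $\varphi$ descends to the local leaf spaces of $V$. By \eqref{ak1} and
\eqref{ak2} it is almost K\"ahler, Einstein and self-dual there.

The form $\varsigma=\eta_1\eta_2\eta_3$ has $d\varsigma=2\omega\cdot\st\eta$, which is
annihilated by every horizontal 3-form. Proposition~\ref{gold} gives $x=y=0$.

\emph{The case $|s|\le1$.} Let $Y$ be the real vector field on $\mathcal P$ with
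$\zeta(Y)=1$, on which $\theta^a$, $\eta_1$ and $\gamma_a$ vanish. It is complete, and $x$
and $y$ are bounded, because $\mathcal P$ is compact. By \eqref{Dxy},
\[
Yx=p\bar y,\qquad Y\bar y=-qx .
\]
If $|s|<1$, then $-pq>0$ and this system has no non-zero bounded solution on $\R$. So
$x=y=0$. If $s=1$, then $(p,q)=(1,0)$ and boundedness gives $y=0$. If $s=-1$, then
$(p,q)=(0,-1)$ and it gives $x=0$.

Let $s=1$. By Proposition~\ref{typeA}, $Dx=x_{\bar1}\bar\theta^1+x_2\theta^2$ and
\[
D^2x=i(2d\gamma_1-d\gamma_2)x=-(8+3|x|^2)x\,\theta^2\bar\theta^2 .
\]
Multiplying this by $\bar\theta^1\theta^2$ and using \eqref{A}, we get $\bar xx_{\bar1}=0$.
Hence $x_{\bar1}=0$ by continuity. The same identity now shows that the
$\bar\theta^2$-coefficient of $Dx_2$ is $(8+3|x|^2)x$. If $Z$ is the vector field dual to
$\theta^2$, it follows that
\[
\bar ZZ|x|^2=|x_2|^2+(8+3|x|^2)|x|^2 .
\]
At a maximum of $|x|^2$ the left side is non-positive. So $x=0$.

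Let $s=-1$. Then $Dy=y_{\bar2}\bar\theta^2+y_1\theta^1$, and $D^2y$ is a multiple of
$\theta^1\bar\theta^1$. Multiplying by $\theta^1\bar\theta^2$ gives $\bar yy_{\bar2}=0$.
Hence $y_{\bar2}=0$, that is, $Dy\,\theta^1=0$.

\subsection{Type B leads to d)}
At a critical point of $s$ in $U$ we have $\chi=0$. If $e_l$ denotes the frame dual to
$e^l$, Proposition~\ref{typeB} gives there
\[
\sum_{l=1}^3e_le_l(s)=2t^2\tr A>0 .
\]
So $s$ attains its maximum outside $U$, at a point where $s^2=4c$. In particular $U\neq M$
and $c\ge0$.

Suppose that $c>0$, and put $\mathcal R=|\m|^2+\frac ba\chi_0^2$. The formulas $\Xi=e$ and
$\Xi_0=\frac abe^0$ give $(d\mathcal R)_H=(b\mathcal R+2)\chi$. Hence the function
\[
\frac{(\mathcal R+2/a)^2}{b^2-4c}
\]
has zero horizontal derivative; its denominator $2bt$ does not vanish on $U$. As $H$ is
bracket generating, this function is constant on each component of $U$.

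Since $ab=4c>0$ and $M$ is compact, $a$ and $b$ have the same sign and are bounded away
from $0$ and $\infty$. So $\mathcal R$, and therefore $\chi$, is bounded on each component
of $U$. But $d\log|t|=2s\chi$, so $t$ cannot tend to zero along a path of finite length in
$U$. This gives $U=M$, a contradiction.

Thus $c=0$, $U=\{s\ne0\}$ and $\max s=0$. On each component of $U$, either $a\equiv0$ or
$b\equiv0$. The form $\chi$ is closed and horizontal, so $\nabla_v\chi=0$. By \eqref{B},
\[
\nabla_v\chi_0=-\tfrac a2\,\m\cdot v,\qquad \nabla_v\m=\tfrac b2\chi_0v .
\]
Follow a curve in a leaf of $V$ whose velocity $v$ is $\beta$-parallel. It is defined for
all time and $s,t$ are constant on it, so $\chi=ds/2t^2$ is bounded along it. If $b=0$,
then $\chi_0$ is an affine function of time. Hence $\m\equiv0$, contradicting
$\tr A=\frac92$. So $a=0$ and $b=2s<0$. Now $\m$ is an affine function of time, which
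forces $\chi_0\equiv0$.

Put $f=-1/s$, $\hat e=\sqrt{2/f}\,e$ and $\vartheta=\sqrt{2f}\,e^0$. Then $df=2\chi$, and
\eqref{str}, \eqref{bianchi} and \eqref{B} become
\[
D\hat e=0,\qquad \Phi=\st\hat e,\qquad D\eta=\vartheta\hat e+f\st\hat e,\qquad
d\vartheta=\eta\cdot\hat e-\st df .
\]
The first two are the structure equations of $H^3$. So locally $\hat e$ and $\beta$ are
pulled back from an orthonormal frame $E_l$ by a submersion to $H^3$. The function $f$
descends because $\chi_0=0$, and $d^2\vartheta=0$ gives $\Delta f=3f$. In particular $f$ is
not constant.

The form $\Theta=\vartheta X+\sum\eta_lE_l$ satisfies $d\Theta=\mathcal F$ and is a coframe
on the fibers. It therefore differs from a primitive of $\mathcal F$ on $H^3$ by the
differential of a $\W$-valued fiber coordinate. So $U$ is locally a hyperbolic model, and
d) holds. \qed

\section{Proof of Theorem~\ref{main2}}

\subsection{Proof of i)}
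Let $s\neq\pm1$ be rational. Take for $\mathcal A$ in Section~\ref{ss:hom} the
Maurer--Cartan form of $G_s$, and define $\eta_1$ by \eqref{eta1}. The common kernel of
$\theta^a,\zeta,\eta_1$ is spanned by $i\,\mathrm{diag}(q,-p-q,p)$. This element generates
a circle $U(1)$, which fixes $\eta_1$ and rotates $\zeta$. Hence $G_s/U(1)$ carries an
invariant qc structure, locally equivalent to $M_s$.

If $s=(k+l)/(k-l)>1$, then $G_s=SU(3)$ and $p:q=k:l$. The quotient is the Aloff--Wallach
space $SU(3)/U(1)_{k,l}$. It is simply connected and its fourth integral cohomology group
has order $k^2+kl+l^2$ \cite{AW}. If $s<1$, then $G_s=SU(2,1)$, and we divide on the left
by a torsion-free cocompact lattice, which exists by \cite{Bor}.

\subsection{Proof of ii)}
We compactify a hyperbolic model by dividing the fibers by a lattice and allowing $f$ to
have poles.

\emph{Step 1: the base.} Let $L\subset\W$ be the lattice with basis
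$\alpha_1,\dots,\alpha_4$ and Gram matrix
\[
\begin{pmatrix}2&-1&0&-2\\-1&2&-2&0\\0&-2&4&-2\\-2&0&-2&4\end{pmatrix}.
\]
The reflections $r_l$ in the $\alpha_l$ preserve $L$. They generate the group $\Gamma_0$ of
the compact hyperbolic Coxeter tetrahedron with cyclic diagram $(3,4,3,4)$. We need two
properties of this group.

First, $L=\sum_l(r_l-1)L$. Indeed, $(r_l-1)\alpha_m=\alpha_l$ when $\{l,m\}=\{1,2\}$ or
$\{3,4\}$.

Second, $H^1(\Gamma_0;\W)=0$. A cocycle sends the involution $r_l$ into $\R\alpha_l$. Since
the $\alpha_l$ form a basis, it agrees with a coboundary on all four generators. By duality
$H_1(\Gamma_0;\W)=0$ as well.

The primitive vector $v=3\alpha_1+3\alpha_2+2\alpha_3+2\alpha_4$ has negative product with
every $\alpha_l$. So it is timelike, and $o=v/|v|$ is interior to the tetrahedron. Choose a
torsion-free, orientation preserving normal subgroup $\Gamma\subset\Gamma_0$ of finite
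index. Let $N=\Gamma\backslash H^3$, and let $S\subset N$ be the image of $\Gamma_0o$. Let
$f$ solve
\[
(3-\Delta)f=|v|\sum_{z\in S}\delta_z
\]
on $N$. It is positive and $\Gamma_0/\Gamma$-invariant.

\emph{Step 2: the torus bundle.} View $\W$ and $L$ as local systems on $N$. The form
$\mathcal F$ of \eqref{F} defines a $\Gamma_0/\Gamma$-invariant 1-current with coefficients
in $\W$. Its boundary lifts, up to sign, to $\sum_{g\in\Gamma_0}go\otimes gv$.

Write $v=\sum(r_l-1)w_l$ with $w_l\in L$, and join $o$ to $r_lo$ by a path $\ell_l$. The
$\Gamma_0$-orbit of $\pm\sum\ell_l\otimes w_l$ descends to an invariant $L$-valued chain
$\mathcal C$ on $N$ with the same boundary. The class of the cycle $\mathcal F-\mathcal C$
lies in
\[
H_1(N;\W)^{\Gamma_0/\Gamma}=H_1(\Gamma_0;\W)=0 .
\]
By the duality $H^2(N\setminus S)\cong H_1(N,S)$, the class of $\mathcal F$ therefore comes
from $H^2(N\setminus S;L)$.

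Consequently there is a bundle $M'\to N\setminus S$, principal under the flat bundle of
tori $\W/L$, with a connection $\Theta$ of curvature $\mathcal F$. By
Section~\ref{ss:hyp}, $M'$ is a qc manifold with $d\Omega=0$ and $Scal=-24/f$.

\emph{Step 3: the poles.} By symmetry it suffices to extend the structure over a small ball
around $o$. Split $\W=\R o\oplus\R^3$ and write $X=(\cosh r,\mathbf x)$, with
$\mathbf x=\varrho\n$, $\varrho=\sinh r$ and $|\n|=1$. Then
\[
f=\kappa\,\frac{\cosh2r}{\sinh r}+f_0,\qquad \kappa=\frac{|v|}{4\pi},
\]
where $f_0$ is a smooth solution of $\Delta f_0=3f_0$ on the ball. Let $\Theta_0$ be a
smooth primitive of the form \eqref{F} of $f_0$, and let $dS$ be the area form of the unit
sphere. Using $\st d\n=dr\,(\n\times d\n)$ and $d(\n\times d\n)=2\n\,dS$, we compute
\[
\mathcal F=\kappa\bigl(dS,\ d(\varrho\cosh r\ \n\times d\n)\bigr)+d\Theta_0 .
\]

Introduce a quaternion $h$ by the Hopf map $\mathbf x=hi\bar h$, so that $\varrho=|h|^2$.
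Put $\sigma=\varrho^{-1}\im(dh\,\bar h)$ and $A=-2\sigma\cdot\n$. Then
\[
d\n=2\sigma\times\n,\qquad dA=dS,\qquad \n\times d\n-A\n=2\sigma .
\]
The group $\W/\mathbb Zv$ acts on the pairs $(h,\mathbf z)\in\mathbb H\times\R^3$: the
element $tv$ acts by $h\mapsto he^{-2\pi it}$, and $\R^3$ acts by translations. On
$h\neq0$ the form
\[
\Theta=\bigl(\kappa A,\ \kappa\varrho\cosh r\ \n\times d\n+d\mathbf z\bigr)+\Theta_0
\]
is a connection with curvature $\mathcal F$.

Since $v$ is primitive, $L/\mathbb Zv$ projects isomorphically onto a lattice in $\R^3$. So
it acts freely, also where $h=0$. Over the punctured ball, which is simply connected, the
quotient is isomorphic to $M'$ as a bundle with connection. Adding the 3-torus $h=0$ over
each point of $S$ gives a smooth compact manifold $M$.

It remains to extend $\eta$, which is the projection $\Theta+\langle\Theta,X\rangle X$ of
$\Theta$ to $TH^3$. Projection to $\R^3$ trivializes $TH^3$ smoothly, and the
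$\R^3$-component of $\eta$ is
\[
2\kappa\sqrt{1+|h|^4}\,\im(dh\,\bar h)+d\mathbf z+(\mathbf x\cdot d\mathbf z)\mathbf x
+(\text{a smooth form pulled back from the ball}).
\]
This is smooth on $M$. So are $\beta$, the triple $\omega=\frac12D\eta$, and the
distribution $V$ generated by the action of $X^\perp\subset\W$.

At $h=0$ we have $d\mathbf x=0$. There $\eta=d\mathbf z$, and
$\omega=-\kappa\im(dh\wedge d\bar h)$ is a positive multiple of the standard quaternionic
triple. The relations $V\lrcorner\omega=0$, $\omega\omega^T=I\mu$ and $d\Omega=0$ extend by
continuity, and $\mu\ne0$ everywhere. Hence $M$ is a compact qc manifold with $d\Omega=0$.
Its qc scalar curvature $-24/f$ is negative on $M'$ and zero on the added tori. \qed

\end{document}
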